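\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[1]
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\begin{document}

\title{Coded Caching with More Files than Users:\\ The Exact First-Order Tradeoff for Small Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case memory-rate tradeoff $R^*(M)$ of coded caching is studied for $K$ users and $N\ge K$ files, with no restriction on placement or delivery. Its slope at $M=0$ is shown to be $-\sigma$, where $\sigma=\max_{1\le k\le K}(k+\dots+K)/(N-k+1)$. This was known only for $N=K$ and for $N\ge K(K+1)/2$. The converse is due to Yu, Maddah-Ali and Avestimehr. The matching scheme is new and nonlinear: each user caches the location of an MDS codeword inside the library, and the delivery codebook is built on a generalized Ruzsa--Szemer\'edi graph. It follows that uncoded placement is optimal for small caches if and only if $N\ge K(K+1)/2$. A second-order converse is then proved for $K<N<K(K+1)/2$ and non-integer $\sigma$. In these systems, the smallest of which has four files and three users, the optimal tradeoff is not piecewise linear, and linear codes are strictly suboptimal.
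\end{abstract}

\section{Introduction}
In the coded caching problem of Maddah-Ali and Niesen \cite{MN}, a server with $N$ files is connected to $K$ users by a broadcast link. Each user fills a cache of $M$ files before the demands are known, and one broadcast message must then satisfy all the demands. The minimum worst-case rate $R^*(M)$ is known within a factor of $2.00884$ \cite{YMA2}. It is known exactly for $K=2$ \cite{MN,Tian}, for $(N,K)=(2,3)$ \cite{Tian}, and for $K\le5$ in the limit of many files \cite{YMA2}. If the caches hold only uncoded bits and $N\ge K$, the scheme of \cite{MN} is optimal \cite{Wan,YMA1}.

Coded placement is known to help when the caches are small and $K\ge N$ \cite{CFL,TC,AG,GV,KRJ}. In particular, $R^*(M)=N(1-M)$ for $M\le 1/K$ in that case \cite{CFL}. Much less is known when files outnumber users. The effect of the library size on the value of a small cache was examined in \cite{Crit}, and it was proved in \cite{YMA2} that uncoded placement is optimal on $0\le M\le N/K$ once $N\ge K(K+1)/2$. For $K<N<K(K+1)/2$, the converse of \cite{YMA2} and the scheme of \cite{MN} have different slopes already at $M=0$, and we know of no published scheme that improves on \cite{MN}. Thus the rate saved by the first bit of cache has been unknown throughout this range, even for three users. So has the library size at which coded placement stops being useful for small caches.

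In this paper we answer both questions. Our contributions are as follows.
\begin{enumerate}
\item For every $N\ge K$ we determine the slope of $R^*$ at $M=0$, by constructing a scheme that attains the converse of \cite{YMA2} to first order. Together with \cite{CFL}, this gives the slope for all $(N,K)$.
\item We show that the threshold $K(K+1)/2$ is exact. For $K\le N<K(K+1)/2$, coded placement is strictly better than uncoded placement at every $M\in(0,N/K)$.
\item For $K<N<K(K+1)/2$, whenever the slope is not an integer, we strengthen the converse of \cite{YMA2} by a term of order $M^2$. Hence $R^*$ is not piecewise linear.
\item In the same cases we show that linear codes do not attain the optimal slope.
\end{enumerate}

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $W_I=(W_i)_{i\in I}$ and $x^+=\max\{x,0\}$. Logarithms are to base two, and $\mathbb F_q$ is the field with $q$ elements.

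\section{System Model}
The server holds independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^F$. Throughout, $N\ge K$. An \emph{$(M,R)$-code} consists of
\begin{enumerate}
\item caches $Z_1,\dots,Z_K$, which are functions of the library with at most $MF$ bits each;
\item for every demand $d\in[N]^K$, a message $X^d$, which is a function of the library with at most $RF$ bits;
\item for every $d$ and $k$, a decoder that recovers $W_{d_k}$ from $(X^d,Z_k)$ without error.
\end{enumerate}
\begin{Definition}
$R^*(M)$ is the infimum of all $R$ such that an $(M+\epsilon,R+\epsilon)$-code exists for every $\epsilon>0$, the file size being arbitrary. $R^*_{\rm lin}(M)$ is defined in the same way for \emph{linear} codes. In a linear code the files are vectors over a finite field, the caches and messages are linear in the library, and sizes are counted in field symbols.
\end{Definition}
By memory sharing, $R^*$ is convex. Entropies are normalized so that $H(W_n)=1$. The converse proofs use only these entropies, so they apply to any file alphabet. They also use only the demands in which all $K$ requests are distinct.

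We write $X=X^{(1,\dots,K)}$. Space sharing over all relabelings of users and files gives the following lemma, also for codes that serve only the distinct demands.
\begin{Lemma}[{\cite[Section 3]{Tian}}]\label{L:sym}
If an $(M,R)$-code exists, then there is one that is \emph{symmetric} in the following sense. The entropy $H(W_I,Z_J)$ depends only on $|I|$ and $|J|$. For $I,J\subseteq[K]$, the entropy $H(X,W_I,Z_J)$ is unchanged when the same permutation of $[K]$ is applied to $I$ and $J$.
\end{Lemma}
For achievability we use the standard covering argument \cite{Lovasz}.
\begin{Lemma}\label{L:cover}
If a random object covers each of $S$ items with probability at least $\pi$, then some list of $\lfloor \pi^{-1}\ln S\rfloor+1$ objects covers all the items.
\end{Lemma}
\begin{IEEEproof}
After $n>\pi^{-1}\ln S$ independent draws, the expected number of uncovered items is at most $Se^{-\pi n}<1$.
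\end{IEEEproof}
Allowing a vanishing error probability, as in \cite{MN,YMA2}, does not change $R^*$. Indeed, suppose that a code serves all demands correctly for half of the libraries. By Lemma~\ref{L:cover}, there are $O(NF)$ additive shifts such that every library is moved into that half by one of them. Caching the index of the shift removes all errors.

\section{The Slope of the Tradeoff at $M=0$}
Define
\begin{equation}
\sigma_k=\frac{k+(k+1)+\dots+K}{N-k+1},\quad k\in[K],\qquad \sigma_{K+1}=0,\qquad \sigma=\max_{k\in[K]}\sigma_k .
\end{equation}
The optimal rate under uncoded placement is $R_{\rm u}(M)=K-\sigma_1M$ for $0\le M\le N/K$ \cite{MN,Wan,YMA1}. Without this restriction we have the following result.
\begin{Theorem}\label{T:slope}
For all $N\ge K$, we have $R^*(M)\ge K-\sigma M$ and
\begin{equation}
\lim_{M\downarrow0}\frac{K-R^*(M)}{M}=\sigma .\label{slope}
\end{equation}
\end{Theorem}
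\begin{Corollary}\label{C:thr}
If $N\ge K(K+1)/2$, then $R^*=R_{\rm u}$ on $[0,N/K]$. If $K\le N<K(K+1)/2$, then $R^*(M)<R_{\rm u}(M)$ for every $M\in(0,N/K)$.
\end{Corollary}
\begin{Remark}
The inequality in Theorem~\ref{T:slope} is the case $s=K$, $\alpha=1$ of \cite[Theorem 2]{YMA2}, and the first half of Corollary~\ref{C:thr} is also from \cite{YMA2}. The new part is the achievability of $\sigma$ for $K<N<K(K+1)/2$.
\end{Remark}

We first locate the maximum in the definition of $\sigma$. For $k\in[K]$,
\begin{equation}
(N-k)(\sigma_{k+1}-\sigma_k)=\sigma_k-k.\label{rec}
\end{equation}
Let $\ell$ be the least $k$ with $\sigma_k\le k$, which exists because $\sigma_K\le K$. By \eqref{rec}, $\sigma_k$ is strictly increasing up to $k=\ell$ and nonincreasing afterwards. Hence
\begin{equation}
\sigma=\sigma_\ell,\qquad \ell-1<\sigma\le\ell .\label{ell}
\end{equation}
We have $\ell=1$ if and only if $N\ge K(K+1)/2$, and otherwise $\sigma>\sigma_1$. Corollary~\ref{C:thr} therefore follows from Theorem~\ref{T:slope}, the convexity of $R^*$, and $R^*(N/K)\le R_{\rm u}(N/K)$. In the rest of the paper, $r=\ell-1$.

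\subsection{The converse proof of Theorem \ref{T:slope}}
We repeat the argument of \cite{YMA2} and keep track of its slack, which will be needed in Section~\ref{S:second}. For a symmetric $(M,R)$-code, let
\[
\Delta=R-K+\sigma M,
\]
and for $k\in[K]$ let
\begin{align*}
h_k&=\tfrac1kH(Z_{[k]}|W_{[k-1]}),& \gamma_k&=\tfrac1kI(Z_{[k]};W_k|W_{[k-1]}),\\
x_k&=I(X;Z_k|Z_{[k-1]},W_{[k-1]}),& t_k&=h_k-(N-k+1)\gamma_k .
\end{align*}
Finally, let $e_k=h_k-\gamma_k-h_{k+1}$ for $k<K$, and $\lambda_k=\sigma_{\max\{k,\ell\}}$ for $k\in[K+1]$.
\begin{Lemma}\label{L:slack}
The quantities $t_k$ and $e_k$ are nonnegative, and
\begin{equation}
\Delta\ge\sigma(M-h_1)+\sum_{k=1}^Kx_k+\sum_{k=1}^{K-1}\lambda_{k+1}e_k+\sum_{k=1}^{\ell-1}(\sigma-k)\gamma_k+\sum_{k=\ell}^K\frac{k-\sigma_{k+1}}{N-k+1}\,t_k.\label{slack}
\end{equation}
\end{Lemma}
The proof is in Appendix~\ref{A:slack}. By \eqref{ell} and $h_1\le M$, every term on the right of \eqref{slack} is nonnegative. Thus $\Delta\ge0$, which gives $R^*(M)\ge K-\sigma M$ and, in particular, $R^*(0)=K$.

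\subsection{The achievability proof of Theorem \ref{T:slope}}
A cache of $N-1$ differences between files allows a user who learns any one file to recover all the others \cite{AG}, \cite[Section III-B]{Cao}. Such a cache is the syndrome of the library with respect to a repetition code. The syndrome of an $[N,r]$ maximum distance separable (MDS) code does the same with any $r$ files, at a cost of $N-r$ symbols. This accounts for the denominator of $\sigma_\ell$.

A linear syndrome will not suffice in general, as Section~\ref{S:second} shows. Our user instead stores the \emph{location} of a column of the library whose syndrome is zero. The cost is the same, but different cache values now refer to different file symbols. The delivery codebook exploits this freedom through the following graph.

Let $V_1,\dots,V_K$ be finite sets and $\mathcal Q\subseteq V_1\times\dots\times V_K$. For $n\neq k$, we call $v\in V_n$ and $v'\in V_k$ \emph{adjacent} if they are the $n$th and $k$th entries of some member of $\mathcal Q$.
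\begin{Lemma}\label{L:graph}
For every $\eta>0$, there is a power of two $q\ge\max\{N,2^{1/\eta}\}$, together with $V_1,\dots,V_K$ and $\mathcal Q$, such that
\begin{equation}
|\mathcal Q|\ge q^{-\binom{K-r}{2}-K\eta}\prod_{k=1}^K|V_k|\label{dense}
\end{equation}
and the following holds. Fix $(v_1,\dots,v_K)\in\mathcal Q$ and $k\in[K]$, draw $v$ uniformly from $V_k$, and let $J(v)=\{n\ne k: v_n\text{ is adjacent to }v\}$. Then the distribution of $J(v)$ does not depend on the chosen member of $\mathcal Q$, and
\begin{equation}
\Pr[J(v)\supseteq J]\le q^{-(|J|-r)^++K\eta}\qquad\text{for all }J\subseteq[K]\setminus\{k\}.\label{sparse}
\end{equation}
\end{Lemma}
The graph is a product of lattice versions of the generalized Ruzsa--Szemer\'edi graphs of Gowers and Janzer \cite{GJ}, which extend \cite{Behrend,RS}. We need more symmetry than their statement provides, so a full proof is given in Appendix~\ref{A:graph}.

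Fix $\eta$ and $q$ as in Lemma~\ref{L:graph}, and let $L=q^{N-r}$. Let $\mathcal C\subseteq\mathbb F_q^N$ be a Reed--Solomon code of dimension $r$, with $\mathcal C=\{0\}$ if $r=0$. Each file consists of $\beta$ \emph{blocks}, and each block is a $K\times L$ array over $\mathbb F_q$. Thus $F=\beta KL\log q$.

\textbf{Placement phase.} Consider one block of the library, with arrays $w_1,\dots,w_N$. A position $z\in[L]$ is \emph{good for user $k$} if
\[
(w_1(k,z),\dots,w_N(k,z))\in\mathcal C .
\]
In a uniformly random library, these events are independent and have probability $1/L$. Since $1-(1-1/L)^L>1/2$, every user has a good position in every block with probability at least $2^{-K\beta}$. By Lemma~\ref{L:cover}, there is a public list of at most $2^{K\beta}NF+1$ additive shifts such that every library acquires this property after one of them.

The server applies such a shift. Each user caches the index of the shift, and its own first good position in each block. This takes
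\begin{equation}
\beta\big((N-r)\log q+K\big)+O(\log\beta)\label{cache}
\end{equation}
bits. From now on we deliver the shifted files, since the users can undo the shift.

\textbf{Delivery phase.} If two users request the same file, the server sends the requested files uncoded, at rate at most $K-1$. Now let the entries of $d$ be distinct. Let $\mathcal C_d=\{(c_{d_1},\dots,c_{d_K}):c\in\mathcal C\}$, which is a $[K,r]$ MDS code.

A \emph{state} is a tuple $(a_1,\dots,a_K;z_1,\dots,z_K)$ of $K\times L$ arrays $a_n$ and positions $z_k\in[L]$ such that
\begin{equation}
(a_1(k,z_k),\dots,a_K(k,z_k))\in\mathcal C_d\qquad\text{for all }k\in[K].\label{state}
\end{equation}
In every block, the requested arrays $a_n=w_{d_n}$ and the cached positions form a state. A \emph{codebook} is a tuple $\Phi=(\Phi_1,\dots,\Phi_K)$, in which each $\Phi_n$ maps $[L]$ to $K\times L$ arrays. It \emph{covers} a state if $\Phi_n(z_n)=a_n$ for all $n$. Given a covering codebook, each user decodes its block by looking up its cached position.
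\begin{Lemma}\label{L:book}
There is a random codebook that covers each state with probability at least
\begin{equation}
\rho=q^{-K^2L+(\ell+\dots+K)-3K^2\eta}.\label{rho}
\end{equation}
\end{Lemma}
The proof is in Appendix~\ref{A:book}, and its idea is as follows. Sending the requested blocks uncoded takes $K^2L$ symbols, and the constraints \eqref{state} are worth $K(K-r)$ symbols. To benefit from them, we attach a vertex and a codeword to each pair $(k,z)$, and we let an array copy symbols from the codewords of adjacent vertices. The cached positions must then form a member of $\mathcal Q$, which costs about $\binom{K-r}{2}$ symbols by \eqref{dense}. The net saving is
\begin{equation}
K(K-r)-\binom{K-r}{2}=\ell+\dots+K.\label{net}
\end{equation}
The danger is that the copying creates too many codewords at the other positions, so that only atypical files are covered. Inequality \eqref{sparse} prevents this.

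There are at most $(q^{K^2L}L^K)^\beta$ sequences of $\beta$ states. A sequence of $\beta$ independent codebooks covers each of them with probability at least $\rho^\beta$. By Lemma~\ref{L:cover}, there is a public list of $O(\beta\rho^{-\beta})$ codebook sequences that covers them all. The server broadcasts an index into this list, using $\beta\log(1/\rho)+O(\log\beta)$ bits.

We let $\beta\to\infty$ and use \eqref{cache}, \eqref{rho} and $1/\log q\le\eta$. This gives $R^*(M_\eta)\le R_\eta$, where
\begin{equation}
M_\eta=\frac{N-\ell+1+K\eta}{KL},\qquad R_\eta=K-\frac{(\ell+\dots+K)-3K^2\eta}{KL}.
\end{equation}
The demands with repetitions are also served at this rate, because $L\ge K$ implies $R_\eta\ge K-1$. By convexity, $(K-R^*(M))/M$ is nonincreasing in $M$. Its limit at zero is therefore at least $(K-R_\eta)/M_\eta$, which tends to $\sigma_\ell=\sigma$ as $\eta\to0$. Together with the converse, this proves \eqref{slope}.

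\subsection{Comparison and analysis}
The following table compares the slope $\sigma_1$ of \cite{MN} with the optimal slope.
\begin{center}
\begin{tabular}{c|cccccc}
$(N,K)$&$(4,3)$&$(5,3)$&$(5,4)$&$(6,4)$&$(9,4)$&$(11,10)$\\\hline
$\sigma_1$&$3/2$&$6/5$&$2$&$5/3$&$10/9$&$5$\\
$\sigma$&$5/3$&$5/4$&$7/3$&$9/5$&$9/8$&$34/5$
\end{tabular}
\end{center}
For $N=K+1$ we have $\sigma_1=K/2$, whereas the choice $k=K+1-\lceil\sqrt K\rceil$ shows that $\sigma=K-O(\sqrt K)$. In this case coded placement asymptotically doubles the value of a very small cache. The scheme is an existence result: $M_\eta$ is extremely small, and the file size is extremely large.

Ruzsa--Szemer\'edi graphs were used in \cite{STD} for a different purpose, namely to reduce the subpacketization of uncoded placement. They have also appeared recently in the study of the entropy region \cite{RSent}. The gap between linear codes and Shannon-type outer bounds in small caching systems was examined in \cite{Tian,CX}.

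\section{The Tradeoff Beyond First Order}\label{S:second}
For $N=K$ and for $N\ge K(K+1)/2$, linear codes attain the line $K-\sigma M$ on an interval \cite{CFL,MN}. Our scheme only approaches it. The next theorem shows that this is unavoidable when $\sigma$ is not an integer.
\begin{Theorem}\label{T:second}
Let $K<N<K(K+1)/2$, and suppose that $\sigma$ is not an integer. There is a constant $c=c(N,K)>0$ such that, for all $M\in[0,N]$,
\begin{align}
R^*(M)&\ge K-\sigma M+cM^2,\label{quad}\\
R^*_{\rm lin}(M)&\ge K-(\sigma-c/K)M.\label{lin}
\end{align}
\end{Theorem}
Combining Theorems~\ref{T:slope} and~\ref{T:second} gives the following.
\begin{Corollary}
Under the hypotheses of Theorem~\ref{T:second}, $R^*$ is not affine on any interval $[0,M_0]$ with $M_0>0$. Moreover, $R^*(M)<R^*_{\rm lin}(M)$ for all sufficiently small $M>0$.
\end{Corollary}
\begin{Remark}
The projection of a polyhedron is a polyhedron. Hence no single finite linear program in the joint entropies yields $R^*$ for these systems, even if it includes auxiliary variables and non-Shannon inequalities. For $K=3$ and $K=4$, the theorem covers every $N$ with $K<N<K(K+1)/2$. The first excluded case is $(N,K)=(6,5)$.
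\end{Remark}

\subsection{The proof of Theorem \ref{T:second} for general codes}
Since $N<K(K+1)/2$, we have $\ell\ge2$. Since $N>K$, we have $\sigma_{K-1}\le(2K-1)/3\le K-1$, and so $\ell\le K-1$. Thus $1\le r\le K-2$. For a symmetric $(M,R)$-code, set
\begin{equation}
U=W_{[r-1]},\quad A=W_r,\quad B=W_{r+1},\quad C=W_{r+2},\quad Z=Z_{r+2}.\label{vars}
\end{equation}
Let $a=I(A;B|Z,U)$, and let $\varepsilon$ be the largest of
\begin{equation}
I(Z;X,A|U),\ \ I(Z;X,B|U),\ \ I(A;B|C,Z,U),\ \ I(A;C|B,Z,U),\ \ I(B;C|A,Z,U).\label{five}
\end{equation}
The proof rests on two lemmas. The first says that, in a code close to the line, the cache behaves like an MDS syndrome and is almost independent of the message and any $r$ files requested by other users.
\begin{Lemma}\label{L:near}
There is a constant $c_1=c_1(N,K)>0$ such that $\varepsilon\le c_1\Delta$ and $a\ge M/N-c_1\Delta$.
\end{Lemma}
The second limits how closely this behavior can be realized with files of bounded size.
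\begin{Lemma}\label{L:ineq}
Let $U,A,B,C,X,Z$ be any random variables with finite ranges such that $I(A;B|U)=0$, $H(C|X,Z)=0$ and
\[
I(A;B|Z,U)=I(A;C|Z,U)=I(B;C|Z,U)=a .
\]
If the five quantities in \eqref{five} are at most $\varepsilon$, then for every integer $s\ge1$,
\begin{equation}
a\le\frac{H(X,A)+H(X,B)}{s}+14s\varepsilon .
\end{equation}
\end{Lemma}
The proofs are in Appendices~\ref{A:near} and~\ref{A:ineq}. Lemma~\ref{L:ineq} is proved by the copy method of Zhang and Yeung \cite{ZY}. The use of an unbounded number of copies to rule out polyhedrality goes back to Mat\'u\v{s} \cite{Matus}.

Let $0<M\le N+1$. If $R>K$, then $\Delta\ge\sigma M\ge M^2/(N+1)$, because $\sigma>1$. Otherwise, $H(X,A)$ and $H(X,B)$ are at most $K+1$. The variables \eqref{vars} satisfy the hypotheses of Lemma~\ref{L:ineq}, by independence, decodability and symmetry. The two lemmas then give
\[
\frac MN\le\frac{2(K+1)}{s}+15c_1s\Delta .
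\]
We choose $s=\lceil4N(K+1)/M\rceil\le5N(K+1)/M$ and obtain
\[
\Delta\ge\frac{M^2}{150\,c_1N^2(K+1)} .
\]
In both cases $\Delta\ge cM^2$ for a constant $c>0$. This holds for every code that serves the distinct demands, and \eqref{quad} follows by passing to the limit.

\subsection{The proof of Theorem \ref{T:second} for linear codes}
For $M\ge1/K$, \eqref{lin} follows from $\Delta\ge cM^2$. Consider a linear code with $F$ symbols per file, in which the largest cache has $MF$ symbols and $0<M<1/K$. The case of empty caches is trivial.

All the caches together involve at most $F'=KMF$ linear combinations of the symbols of each file. After a change of basis in each file, we can write $W_n=(W_n',W_n'')$, where $W_n'$ has $F'$ symbols and the caches depend only on $W'_{[N]}$.

Fix a distinct demand $d$, and view $X^d$ and $Z_k$ as spaces of linear forms. Let $\tilde X^d$ be the subspace of $X^d$ consisting of the forms that involve only $W'_{[N]}$. Each symbol of $W'_{d_k}$ equals $x+z$ for some $x\in X^d$ and $z\in Z_k$. Necessarily $x\in\tilde X^d$, so $\tilde X^d$ delivers the files $W'_{d_k}$.

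The projection of $X^d$ onto the $W''$ coordinates has kernel $\tilde X^d$. Its image contains all $K(F-F')$ requested symbols of $W''$, since the caches do not involve them. Hence $\dim\tilde X^d\le RF-K(F-F')$. The files $W_n'$ thus have a code for the distinct demands with memory $1/K$ and rate at most $K-(K-R)/(KM)$. Applying $\Delta\ge cM^2$ to that code gives
\[
K-\frac{K-R}{KM}\ge K-\frac\sigma K+\frac c{K^2},
\]
that is, $R\ge K-(\sigma-c/K)M$. This proves \eqref{lin}.

\section{Conclusions}
We have determined the slope of the optimal coded caching tradeoff at zero memory for all $N\ge K$. The converse of \cite{YMA2} is tight to first order, and uncoded placement is optimal for small caches exactly when $N\ge K(K+1)/2$. For $K<N<K(K+1)/2$ and a non-integer slope, the optimal slope requires nonlinear codes, and the tradeoff is not piecewise linear. We have not determined $R^*(M)$ at a fixed small $M>0$ in this range, nor the exact order of $R^*(M)-K+\sigma M$. We also do not know whether Theorem~\ref{T:second} extends to integer $\sigma$.

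\appendices
\section{Proof of Lemma \ref{L:slack}}\label{A:slack}
By the independence of the files and Lemma~\ref{L:sym},
\[
kh_k=\sum_{j=k}^NI(Z_{[k]};W_j|W_{[j-1]})\ge\sum_{j=k}^NI(Z_{[k]};W_j|W_{[k-1]})=(N-k+1)k\gamma_k,
\]
so $t_k\ge0$; compare \cite[Lemma 4]{Cao}.

Fix $k<K$, and let $y_i=H(Z_i|Z_{[i-1]},W_{[k]})$. By symmetry, $y_1\ge\dots\ge y_{k+1}$. The average of $y_1,\dots,y_k$ is $h_k-\gamma_k$, and the average of $y_1,\dots,y_{k+1}$ is $h_{k+1}$. Therefore
\[
e_k=\frac1{k(k+1)}\sum_{i=1}^k(y_i-y_{k+1})\ge0 .
\]
The same identity shows that $y_1-y_{k+1}\le k(k+1)e_k$. Since $y_{k+1}\le h_{k+1}\le y_1$, we also obtain, for later use,
\begin{align}
h_{k+1}\le H(Z_1|W_{[k]})&\le h_{k+1}+k(k+1)e_k,\label{han1}\\
H(Z_{k+1}|Z_{[k]},W_{[k]})&\ge h_{k+1}-k(k+1)e_k.\label{han2}
\end{align}

Next, for $k\in[K]$,
\begin{align}
H(X|Z_{[k-1]},W_{[k-1]})&=x_k+H(X,W_k|Z_{[k]},W_{[k-1]})\label{dec}\\
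&=x_k+1-k\gamma_k+H(X|Z_{[k]},W_{[k]}),\nonumber
\end{align}
where \eqref{dec} holds because user $k$ decodes $W_k$. Summing over $k$ yields
\begin{equation}
R\ge H(X)\ge K-\sum_{k=1}^Kk\gamma_k+\sum_{k=1}^Kx_k.\label{chain}
\end{equation}

Put $h_{K+1}=e_K=0$, and note that $\lambda_{K+1}=0$. By \eqref{rec}, $\sigma_k-\sigma_{k+1}=(k-\sigma_{k+1})/(N-k+1)$. Hence, for $k\in[K]$,
\[
\lambda_kh_k-\lambda_{k+1}h_{k+1}-k\gamma_k=\lambda_{k+1}e_k+
\begin{cases}
(\sigma-k)\gamma_k,&k<\ell,\\[2pt]
\dfrac{k-\sigma_{k+1}}{N-k+1}\,t_k,&k\ge\ell .
\end{cases}
\]
The left sides sum to $\sigma h_1-\sum_kk\gamma_k$. Substituting this into \eqref{chain} gives \eqref{slack}.

\section{Proof of Lemma \ref{L:graph}}\label{A:graph}
Choose a power of two $m\ge2$ with $K^{K^2}\le m^{\eta/2}$. Then choose a multiple $D$ of $m^K$ so large that $q=m^D$ satisfies $q\ge N$ and $(D+1)^{m^K}\le q^{\eta/2}$. In particular, $q^\eta\ge2$.

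\emph{One factor.} Fix $s$ with $r<s<K$. Consider the $s\times D$ matrices with entries in $\{0,\dots,m-1\}$ in which each of the $m^s$ possible columns occurs exactly $D/m^s$ times. For such a matrix, with rows $u_0,\dots,u_{s-1}$, define
\[
P(t)=\sum_{i=0}^{s-1}t^iu_i\in\mathbb R^D .
\]
Let $\mathcal Q^s$ be the set of all tuples $(P(1),\dots,P(K))$ obtained in this way, and let $V_k^s$ be the set of their $k$th entries.

Since $\deg P<K$, different matrices give different tuples. The standard bound on the size of a type class gives
\[
|\mathcal Q^s|\ge q^s(D+1)^{-m^s}\ge q^{s-\eta/2}.
\]
The coordinates of $P(k)$ are integers in $[0,K^Km)$, so $\prod_k|V_k^s|\le K^{K^2D}q^K\le q^{K+\eta/2}$. Also, $P(k)$ and $u_1,\dots,u_{s-1}$ determine $u_0$, so $|\mathcal Q^s|\le|V_k^s|q^{s-1}$. Thus
\begin{equation}
|\mathcal Q^s|\ge q^{-(K-s)-\eta}\prod_k|V_k^s|,\qquad |V_k^s|\ge q^{1-\eta/2}.\label{factor}
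\end{equation}

Permutations of the $D$ coordinates act transitively on $\mathcal Q^s$. Hence the inner products $\langle v_n,v_k\rangle$, including those with $n=k$, are the same for all members of $\mathcal Q^s$. Take $(v_1,\dots,v_K)\in\mathcal Q^s$, and suppose that $v\in V_k^s$ is adjacent to $v_n$ for $s$ indices $n\ne k$. Then $\langle v,v_n\rangle=\langle v_k,v_n\rangle$ for those indices. By Lagrange interpolation, $v_k$ is a real linear combination of those $v_n$. Therefore
\[
\langle v,v_k\rangle=\|v_k\|^2=\|v\|^2,
\]
which forces $v=v_k$.

\emph{The product.} Let $V_k=\prod_{r<s<K}V_k^s$ and $\mathcal Q=\prod_{r<s<K}\mathcal Q^s$, where an empty product is a single point. Since $\sum_{r<s<K}(K-s)=\binom{K-r}{2}$, \eqref{dense} follows from \eqref{factor}.

Permuting the coordinates separately in each factor preserves every $V_k$, preserves adjacency, and acts transitively on $\mathcal Q$. So the distribution of $J(v)$ is the same for all members of $\mathcal Q$.

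Finally, suppose that $J(v)\supseteq J$. Adjacency in the product implies adjacency in each factor, so $v$ agrees with $v_k$ in every factor with $r<s\le|J|$. By \eqref{factor}, this has probability at most $q^{-(|J|-r)^+(1-\eta/2)}$, which proves \eqref{sparse}.

\section{Proof of Lemma \ref{L:book}}\label{A:book}
\emph{A compensating distribution.} Let $p=q^{-2K\eta}$. Fix $k$ and a member of $\mathcal Q$. Draw $v$ uniformly from $V_k$ and, independently, $g$ uniformly from $\mathcal C_d$. Form $\xi\in\mathbb F_q^K$ by setting $\xi_n=g_n$ for $n\in J(v)$, and by filling all the other entries, including the $k$th, with independent uniform symbols. Let $\mu_k$ be the distribution of $\xi$. By Lemma~\ref{L:graph}, it does not depend on the chosen member of $\mathcal Q$.

Any $r$ entries of $g$ are independent and uniform. So, given $J(v)=J$, each value of $\xi$ has probability at most
\[
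q^{-\min\{|J|,r\}-(K-|J|)}=q^{-K+(|J|-r)^+}.
\]
Summing over the $2^{K-1}$ sets $J$, and using \eqref{sparse} and $q^\eta\ge2$, we get
\[
\mu_k(\xi)\le2^{K-1}q^{K\eta}q^{-K}\le q^{-K}/p .
\]
Hence $\nu_k=(q^{-K}-p\mu_k)/(1-p)$ is a probability distribution on $\mathbb F_q^K$, and
\begin{equation}
p\mu_k+(1-p)\nu_k\ \text{ is the uniform distribution on }\mathbb F_q^K.\label{unif}
\end{equation}

\emph{The codebook.} Label the pairs $(k,z)\in[K]\times[L]$ independently. With probability $p$, the pair is \emph{active}. It then receives a uniform vertex $v(k,z)\in V_k$ and an independent uniform codeword $g(k,z)\in\mathcal C_d$. Otherwise, the pair is \emph{passive}, and it receives a vector $y(k,z)$ with distribution $\nu_k$. The $(k,z)$ entry of the array $\Phi_n(z')$ is defined to be
\begin{enumerate}
\item $y_n(k,z)$, if $(k,z)$ is passive;
\item $g_n(k,z)$, if $(k,z)$ is active and $(n,z')=(k,z)$;
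\item $g_n(k,z)$, if $n\ne k$, both $(n,z')$ and $(k,z)$ are active, and their vertices are adjacent;
\item a fresh independent uniform symbol in every other case.
\end{enumerate}

\emph{The covering probability.} Fix a state $(a_1,\dots,a_K;z_1,\dots,z_K)$. Let $E$ be the event that all the pairs $(n,z_n)$ are active and that their vertices form a member of $\mathcal Q$. By \eqref{dense},
\begin{equation}
\Pr[E]=p^K\frac{|\mathcal Q|}{\prod_k|V_k|}\ge q^{-\binom{K-r}{2}-3K^2\eta}.\label{PE}
\end{equation}
Condition on $E$ and on these $K$ vertices. For each $(k,z)$, let $\xi(k,z)\in\mathbb F_q^K$ list the $(k,z)$ entries of $\Phi_1(z_1),\dots,\Phi_K(z_K)$. This vector depends only on the label of $(k,z)$ and on its own fresh symbols. The $KL$ vectors $\xi(k,z)$ are therefore conditionally independent.

If $z=z_k$, rules 2 and 3 give $\xi(k,z)=g(k,z_k)$, which is uniform on $\mathcal C_d$. By \eqref{state}, it takes the value prescribed by the state with probability $q^{-r}$. If $z\ne z_k$, then $\xi(k,z)$ has distribution $\mu_k$ when $(k,z)$ is active, and $\nu_k$ when it is passive. By \eqref{unif}, it takes the prescribed value with probability $q^{-K}$. The state is thus covered with probability at least
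\[
\Pr[E]\;q^{-rK}q^{-K^2(L-1)}=\Pr[E]\;q^{-K^2L+K(K-r)}\ge\rho,
\]
where the last step follows from \eqref{PE} and \eqref{net}.

\section{Proof of Lemma \ref{L:near}}\label{A:near}
Here $O(\Delta)$ denotes a quantity whose absolute value is at most a constant, depending only on $(N,K)$, times $\Delta$. Since $\sigma$ is not an integer, $\sigma_{k+1}\le\sigma<\ell\le k$ for $k\ge\ell$. So all the coefficients in \eqref{slack} are positive. It follows that $M-h_1$, all $x_k$, all $e_k$, the $\gamma_k$ with $k\le r$, and $t_{r+1}$ are $O(\Delta)$. Consequently,
\begin{equation}
h_{r+1}=h_1-\sum_{k=1}^r(\gamma_k+e_k)=M-O(\Delta),\qquad \gamma_{r+1}=\frac{h_{r+1}-t_{r+1}}{N-r}=\frac M{N-r}-O(\Delta).\label{hr}
\end{equation}
By \eqref{han2} and \eqref{hr},
\begin{equation}
I(Z_{r+1};X,W_{[r]})\le H(Z_{r+1})-H(Z_{r+1}|Z_{[r]},W_{[r]})+x_{r+1}=O(\Delta).\label{indep}
\end{equation}
By Lemma~\ref{L:sym}, the left side equals both $I(Z;X,A,U)$ and $I(Z;X,B,U)$. This bounds the first two quantities in \eqref{five}.

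Let $b_j=I(Z_1;W_{j+1}|W_{[j]})$ for $0\le j<N$. By independence and symmetry, $b_j$ is nondecreasing, and $\sum_jb_j=H(Z_1)\le M$. From \eqref{indep}, $b_{r-1}=O(\Delta)$. Applying \eqref{han1} with $k=r$ and with $k=r+1<K$, and then \eqref{hr}, we obtain
\[
b_r=H(Z_1|W_{[r]})-H(Z_1|W_{[r+1]})\ge h_{r+1}-h_{r+2}-O(\Delta)\ge\gamma_{r+1}-O(\Delta)=\frac M{N-r}-O(\Delta).
\]
Since $b_r+(N-r-1)b_{r+1}\le M$, we also have
\[
0\le(N-r-1)(b_{r+1}-b_r)\le M-(N-r)b_r=O(\Delta).
\]
Finally, the independence of the files gives $a=b_r-b_{r-1}$. For the same reason, each of the last three quantities in \eqref{five} equals $b_{r+1}-b_r$. The lemma follows.

\section{Proof of Lemma \ref{L:ineq}}\label{A:ineq}
All information quantities and all conditional distributions below are also conditioned on $U$, which we omit from the notation. This conditioning can only decrease $H(X,A)$ and $H(X,B)$. We will use twice the elementary inequality
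\begin{equation}
I(P;Q)\ge I(O;P)+I(O;Q)-I(O;P,Q),\label{three}
\end{equation}
each time conditioned on $Z$.

\emph{One copy of $C$.} Given $(A,B,Z)$, draw $G$ from the conditional distribution of $C$, independently of $(X,C)$. Then $(A,B,Z,G)$ has the same distribution as $(A,B,Z,C)$, so
\begin{equation}
I(G;A|Z)=I(G;B|Z)=a,\qquad I(G;X,A,B|Z)=I(G;A,B|Z)\le a+\varepsilon.\label{G1}
\end{equation}
Since $G$ and $C$ are independent given $(A,B,Z)$,
\[
I(A;G,C|Z)\le I(A;B|Z)+I(A;G|B,Z)+I(A;C|B,Z)\le a+2\varepsilon .
\]
By \eqref{three}, $I(G;C|Z)\ge a-2\varepsilon$. As $C$ is a function of $(X,Z)$, it follows that $I(G;X|Z)\ge a-2\varepsilon$. Subtracting this from \eqref{G1} gives
\[
I(G;A,B|X,Z)\le3\varepsilon .
\]
Also, $I(G;X|A,Z)\le I(G;B|A,Z)\le\varepsilon$, and the same holds with $A$ and $B$ interchanged. Let $Y=(Z,G)$. The chain rule and the bounds on $I(Z;X,A)$ and $I(Z;X,B)$ now give
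\begin{equation}
I(Y;X|A),\ I(Y;X|B)\le2\varepsilon,\qquad I(Y;A|X),\ I(Y;B|X)\le4\varepsilon.\label{Y}
\end{equation}

\emph{Many copies of $Y$.} Let $T_A$ consist of $s$ samples from the conditional distribution of $Y$ given $(X,A)$. Let $T_B$ consist of $s$ samples from its conditional distribution given $(X,B)$. Given all the preceding variables, the $2s$ samples are drawn independently. From \eqref{Y},
\begin{equation}
I(T_A;X|A),\ I(T_B;X|B)\le2s\varepsilon,\qquad I(T_A;A|X),\ I(T_B;B|X)\le4s\varepsilon.\label{T}
\end{equation}
Given $(X,A)$, the entries of $T_A$ and the variable $Y$ are i.i.d. The information about $(X,A)$ contributed by each successive one is therefore nonincreasing, and the total is at most $H(X,A)$. The same holds for $B$. Hence
\begin{equation}
I(Y;X,A|T_A)\le H(X,A)/s,\qquad I(Y;X,B|T_B)\le H(X,B)/s.\label{sat}
\end{equation}

\emph{An upper bound on $I(T_A;T_B|Z)$.} We have
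\begin{align}
I(T_A;T_B)&\le I(A;B)+I(A;T_B|B)+I(T_A;B,T_B|A)\nonumber\\
&\le I(X;T_B|B)+I(T_A;X|A)\le4s\varepsilon,\label{U1}\\
I(Z;T_A,T_B)&\le I(Z;X)+I(Z;T_A|X)+I(Z;T_B|X,T_A)\nonumber\\
&\le\varepsilon+I(A;T_A|X)+I(B;T_B|X)\le(8s+1)\varepsilon.\label{U2}
\end{align}
Here \eqref{U1} and \eqref{U2} use \eqref{T} and the fact that $T_A$ and $T_B$ depend on the other variables only through $(X,A)$ and $(X,B)$, respectively. In \eqref{U1} we also used $I(A;B)=0$. Therefore
\begin{equation}
I(T_A;T_B|Z)\le I(T_A;T_B)+I(Z;T_A,T_B)\le(12s+1)\varepsilon.\label{up}
\end{equation}

\emph{A lower bound on $I(T_A;T_B|Z)$.} By \eqref{G1} and \eqref{sat},
\[
I(G;T_A|Z)\ge I(G;A|Z)-I(G;A|Z,T_A)\ge a-H(X,A)/s,
\]
and similarly $I(G;T_B|Z)\ge a-H(X,B)/s$. By data processing and \eqref{G1},
\[
I(G;T_A,T_B|Z)\le I(G;X,A,B|Z)\le a+\varepsilon .
\]
Hence \eqref{three} gives
\begin{equation}
I(T_A;T_B|Z)\ge a-\frac{H(X,A)+H(X,B)}{s}-\varepsilon.\label{low}
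\end{equation}
The lemma follows from \eqref{up}, \eqref{low} and $12s+2\le14s$.

\end{document}
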